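\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{lmodern,mathrsfs,amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{dem}{\vskip 2mm\noindent\textbf{Proof:}}{\hfill$\square$\vskip 2mm}

\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\Back}{\mathrm{Back}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Heavy}{\mathrm{Heavy}}
\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\Var}{\mathrm{Var}}

\title{Exponential decay of cluster sizes\\ for Poisson outdegree-one graphs}
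\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Coupier, Dereudre and Le Stum proved that a Poisson outdegree-one graph does not percolate if it satisfies a Shield assumption and a Loop assumption. We prove that, in every dimension, the cardinality and the diameter of the typical cluster then have exponential tails. We also weaken the Loop assumption. It required that closing a loop at a vertex cost its Backward set a bounded number of points; we only require that a very large Backward set remain large, at an arbitrarily slow rate. Without this requirement percolation may occur. For the line-segment model and the navigation model, we obtain matching exponential lower bounds. Finally, the number of clusters in a growing window satisfies a nondegenerate central limit theorem.

\section{Introduction}

Join each point of a homogeneous Poisson process to its nearest neighbour. Every vertex of this graph has one outgoing edge, and lengths decrease along any branch, which forces the clusters to be finite. A similar monotonicity governs the lilypond model of growing balls \cite{HM,DL}. There it gives quantitative information: Last and Penrose \cite{LP} obtained stretched exponential bounds for the size of the typical cluster, and a central limit theorem for the number of clusters.

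This monotonicity is lost when the balls are replaced by growing segments, and even the finiteness of clusters, conjectured by Daley, Ebert and Last \cite{DEL}, becomes difficult. Hirsch \cite{Hirsch} proved it for segments growing in four directions. Coupier, Dereudre and Le Stum \cite{CDL} treated uniform directions by means of a general theorem: a Poisson outdegree-one graph in $\Rd$ does not percolate under two hypotheses. Their Shield assumption \textbf{(SA)} provides walls which neither edges nor dependence can cross. Their Loop assumption \textbf{(LA)} says that a few added points can trap any vertex $x$ in a small loop, while the set of vertices whose branch leads to $x$, called its Backward set, loses a bounded number of points.

Later works have extended the absence of percolation to planar models with longer dependence. Segments with unbounded velocities are treated in \cite{CDL2}, and Coupier, Dereudre and Gou\'er\'e \cite{CDG} handle general stopped paths under a second moment condition. These theorems are qualitative. To our knowledge, no exponential or stretched exponential bound on the cluster size was known under \textbf{(LA)} and \textbf{(SA)}, even for segments growing at unit speed. The law of the typical cluster and the asymptotics of the number of clusters are both proposed as further problems in Section 3 of \cite{CDL}. The introduction of that paper also suggests that the condition on Backward sets could be relaxed.

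We address these three questions. Our main result, Theorem \ref{main}, gives exponential tails for the cardinality and the diameter of the typical cluster, in any dimension. It assumes \textbf{(SA)} and a Weak Loop assumption, in which the Backward set of $x$ may lose almost all its points, as long as what remains tends to infinity with the initial size. The theorem is sharp in two respects. The tails are exactly of exponential order for the two models of \cite{CDL} (Theorem \ref{models}), and percolation is possible if what remains is allowed to stay bounded (Proposition \ref{counter}). The central limit theorem is Theorem \ref{clt}. We do keep the Shield assumption, so our results do not cover the long-range models of \cite{CDL2,CDG}.

The proof in \cite{CDL} inserts one loop and uses the mass transport principle to bound a first moment. We take from it the insertion of loops through the Mecke formula, and the use of shields, which go back to \cite{Hirsch}, to localize the added points. The new ingredient is an inequality which compares the number of heavily loaded branches in a box with the same number in a slightly larger box. Iterating it $d+1$ times gives a bound on hitting probabilities, in the spirit of Simon's inequality \cite{Simon}. A standard renormalization (see \cite{Grimmett} for such arguments) completes the proof.

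Section \ref{sec:model} recalls the framework and the two examples. The assumptions, the results and the counterexample are in Section \ref{sec:results}. Sections \ref{sec:main}, \ref{sec:models} and \ref{sec:clt} contain the proofs of the three theorems.

\section{General model and examples}\label{sec:model}

\subsection{Notations}

The framework is that of \cite{CDL}. Let $d\ge1$. A marked point is a pair $x=(\xi,u)\in\Rd\times[0,1]$, and $\xi$ is its germ. Positions, distances and diameters always refer to germs. Let $\C$ be the space of locally finite sets of marked points, with its usual $\sigma$-algebra. For $\Lambda\subset\Rd$, we write $\varphi_\Lambda$ for the points of $\varphi\in\C$ lying in $\Lambda$, $N_\Lambda(\varphi)$ for their number, and $\mathscr S_\Lambda$ for the $\sigma$-algebra they generate. The translation by $v\in\Rd$ is $\tau_v$. For a tuple $\bx=(x_1,\dots,x_k)$, we put $\varphi\cup\bx=\varphi\cup\{x_1,\dots,x_k\}$.

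On $\Z^d$ we use the supremum norm $|\cdot|$, with balls $B(z,r)$ and spheres $S(z,r)$. Two sites are adjacent if they are at distance $1$, and $\partial A$ is the set of sites outside $A$ which are adjacent to a site of $A$. The letters $c,C$ denote positive constants whose value may change.

\subsection{The outdegree-one model}

\begin{defin}
An \textbf{outdegree-one model} consists of a translation invariant measurable set $\C'\subset\C$ and a measurable map $h$ such that, for $\varphi\in\C'$, $x\in\varphi$ and $v\in\Rd$,
\[
h(\varphi,x)\in\varphi\setminus\{x\}\quad\text{and}\quad h(\tau_v\varphi,\tau_vx)=\tau_vh(\varphi,x).
\]
\end{defin}

The graph on $\varphi$ has the oriented edges $x\to h(\varphi,x)$. The Forward and Backward sets of $x$ are
\[
\For(x,\varphi)=\{x,h(\varphi,x),h(\varphi,h(\varphi,x)),\dots\},\qquad
\Back(x,\varphi)=\{y\in\varphi:\ x\in\For(y,\varphi)\}.
\]
The \emph{cluster} $\Cl(x,\varphi)$ is the whole connected component of $x$, orientations being ignored. It contains the set $\For(x,\varphi)\cup\Back(x,\varphi)$, which is called the cluster in \cite{CDL}. A \emph{loop} is an oriented cycle. Two vertices are in the same cluster if and only if their Forward sets meet. Hence a cluster has at most one loop, and if it has one then all its branches end on it. A finite cluster always has one.

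\subsection{Random outdegree-one model}

Let $Q$ be a probability measure on $[0,1]$, let $\mu=\lambda_d\otimes Q$ with $\lambda_d$ the Lebesgue measure, and let $\X$ be a Poisson process with intensity $\mu$. We call $(\C',h,\X)$ a \emph{random outdegree-one model} when $\PP(\X\in\C')=1$. The typical point is $\Theta=(0,U)$, where $U$ has law $Q$ and is independent of $\X$, and $\X_\Theta=\X\cup\{\Theta\}$.

We use the following form of the multivariate Mecke formula \cite[Theorem 4.4]{LPbook}. For a bounded Borel set $\Lambda$ and a measurable $f\ge0$,
\begin{equation}\label{mecke}
\int_{(\Lambda\times[0,1])^k}\E f(\X\cup\bx)\,\mu^k(d\bx)=\E\big[f(\X)\,N_\Lambda(\X)(N_\Lambda(\X)-1)\cdots(N_\Lambda(\X)-k+1)\big].
\end{equation}
In particular, an almost sure property of $\X$ is also an almost sure property of $\X\cup\bx$ for $\mu^k$-almost every $\bx$.

\subsection{Two examples}

In both examples $d=2$, $Q$ is uniform, and the mark $u$ encodes the direction of angle $2\pi u$.

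\subsubsection{The line-segment model}
At time $0$, a segment starts from each germ and grows at unit speed in its direction. It stops when its tip touches another segment, and $h(\varphi,x)$ is the point which emitted that other segment. The dynamics is almost surely well defined \cite{DEL,CDL}.

\subsubsection{The navigation model}
Fix $0<\epsilon<\pi/2$. Each point $x$ is the apex of an open cone of half-angle $\epsilon$ around its direction, and $h(\varphi,x)$ is the point of this cone nearest to $x$ \cite{BM,CDL}.

\section{Results}\label{sec:results}

\noindent\textbf{Weak Loop assumption}

Say that $\bx=(x_1,\dots,x_k)$ \emph{traps} $x\in\varphi$ if $\varphi\cup\bx\in\C'$ and, in the graph on $\varphi\cup\bx$, the set $\{x,x_1,\dots,x_k\}$ is stable under $h$ and lies in a single cluster. This restates the first two items of the Loop assumption of \cite{CDL}. That assumption, \textbf{(LA)}, is made for $Q$ with full support. It asks for constants $k$ and $C_1$ such that, almost surely, each $x\in\X$ is trapped by all the $k$-tuples $\bx$ of some open ball, with
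\begin{equation}\label{oldLA}
\#\Back(x,\X\cup\bx)\ge\#\Back(x,\X)-C_1 .
\end{equation}

We say that the model satisfies \textbf{(WLA)} if there are an integer $k\ge1$ and a function $T:\mathbb N\to\mathbb N$ such that, almost surely, for all $t\in\mathbb N$ and $x\in\X$,
\[
\#\Back(x,\X)\ge T(t)\ \Longrightarrow\ \mu^k\big(\{\bx:\ \bx\text{ traps }x,\ \#\Back(x,\X\cup\bx)\ge t\}\big)>0 .
\]
There is no condition on the growth of $T$, and the new Backward set need not contain the old one. Clearly \textbf{(LA)} implies \textbf{(WLA)}, with $T(t)=t+C_1$.

\medskip\noindent\textbf{Shield assumption}

This is the assumption of \cite{CDL}, which we only need for large $m$. The model satisfies \textbf{(SA)} if there are an integer $\alpha\ge1$ and events $\mathscr E_m$ such that, for all large integers $m$:
\begin{itemize}
\item[(i)] $\mathscr E_m\in\mathscr S_{[-\alpha m,\alpha m]^d}$;
\item[(ii)] $\PP(\X\in\mathscr E_m)\to1$ as $m\to\infty$;
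\item[(iii)] let $A_1,A_2,V\subset\Z^d$ be disjoint, with $\partial A_1\cup\partial A_2\subset V$, and put
\[
\mathcal A_i=\big(A_i\oplus[-\tfrac12,\tfrac12]^d\big)\setminus\big(V\oplus[-\alpha,\alpha]^d\big).
\]
If $\varphi,\psi\in\C'$ coincide outside $m\mathcal A_2$ and $\tau_{-mv}\varphi\in\mathscr E_m$ for all $v\in V$, then $h(\varphi,x)=h(\psi,x)$ for all $x\in\varphi_{m\mathcal A_1}$.
\end{itemize}

We can now state the main theorem.

\begin{theo}\label{main}
Consider a random outdegree-one model in $\Rd$ satisfying \textbf{(WLA)} and \textbf{(SA)}. There are $c,C>0$ such that, for all $n\ge1$,
\[
\PP\big(\#\Cl(\Theta,\X_\Theta)\ge n\big)+\PP\big(\diam\Cl(\Theta,\X_\Theta)\ge n\big)\le Ce^{-cn}.
\]
\end{theo}

In particular all clusters are almost surely finite, which is the conclusion of \cite[Theorem 3.1]{CDL}. The exponential order cannot be improved.

\begin{theo}\label{models}
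For the line-segment model and for the navigation model, there are $c,C>0$ such that, for all large $n$, both $\PP(\#\Cl(\Theta,\X_\Theta)\ge n)$ and $\PP(\diam\Cl(\Theta,\X_\Theta)\ge n)$ lie between $e^{-Cn}$ and $e^{-cn}$.
\end{theo}

To count clusters, we locate each of them at the lexicographically smallest germ of its loop. Let $\mathcal N_n$ be the number of clusters located in $[0,n)^d$.

\begin{theo}\label{clt}
Under \textbf{(WLA)} and \textbf{(SA)}, there are $\theta,\sigma^2\in(0,\infty)$ such that $\E\,\mathcal N_n=\theta n^d$, $n^{-d}\Var\,\mathcal N_n\to\sigma^2$, and $n^{-d/2}(\mathcal N_n-\theta n^d)$ converges in law to a centred Gaussian variable with variance $\sigma^2$.
\end{theo}

We close the section by examining the hypotheses. Section 3 of \cite{CDL} gives a percolating model which satisfies \textbf{(SA)} only, the Directed Spanning Forest, and another one, attributed to Gou\'er\'e, which satisfies \textbf{(LA)} only. It remains to see whether any condition on Backward sets is needed. Let $f:\mathbb N\to\mathbb N$ be nondecreasing, put $f(\infty)=\lim f$, and replace (\ref{oldLA}) by
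\[
\#\Back(x,\X\cup\bx)\ge f(\#\Back(x,\X)).
\]
If $f$ is unbounded then \textbf{(WLA)} holds and Theorem \ref{main} applies. If $f$ is bounded, the next statement with $k\ge\sup f$ shows that percolation may occur. This determines exactly which functions $f$ are admissible.

\begin{prop}\label{counter}
For all $d,k\ge1$, there is a random outdegree-one model which satisfies \textbf{(SA)} and almost surely percolates, and in which every $x\in\X$ is trapped by all the $k$-tuples $\bx$ of an open ball, with $\#\Back(x,\X\cup\bx)=k+1$.
\end{prop}

\begin{dem}
Call $J\subset\varphi$ a \emph{clump} if $\#J=k+1$ and $\diam J<\min(1,\mathrm{dist}(J,\varphi\setminus J))$. Distinct clumps $J,J'$ are disjoint: for $a\in J\cap J'$, $b\in J\setminus J'$ and $b'\in J'\setminus J$, we would have both $\|a-b\|<\|a-b'\|$ and $\|a-b'\|<\|a-b\|$. A point in no clump is \emph{free}. Whether $x$ is free, and its clump if it is not, depend only on the points within distance $2$ of $x$. A point with no other point within distance $1$ is free.

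Each clump is made into a loop, in lexicographic order. Each free point is joined to the nearest free point with a strictly larger first coordinate, ties being broken lexicographically. This is almost surely well defined, and the branch of a free point is infinite. Any $k$ distinct points added close enough to $x$ form a clump with $x$. They trap $x$, and its Backward set is then this clump.

To check \textbf{(SA)}, take $\alpha=4$ and $m\ge6$. Let $\mathscr E_m$ be the event that each Euclidean ball of radius $m/8$ centred in $[-m,m]^d$ contains a free point. Items (i) and (ii) are clear. In the setting of (iii), let $x$ have germ $\xi\in m\mathcal A_1$. For any $\eta\in m\mathcal A_2$, the segment $[\xi,\eta]$ contains a point $p\in mv+[-m/2,m/2]^d$ with $v\in V$, and $p$ is at distance at least $7m/2$ from both ends. So $x$ has the same clump in $\varphi$ and $\psi$, or is free in both. Suppose it is free, and let $\zeta$ be within distance $2$ of such an $\eta$, with $\zeta_1>\xi_1$. The ball of radius $m/8$ centred at $p+(m/2,0,\dots,0)$ contains the germ $y$ of a point which is free in both configurations, and
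\[
y_1\ge\xi_1-2+\tfrac{3m}8>\xi_1,\qquad \|y-\xi\|\le\|\zeta-\xi\|+2-\tfrac{7m}2+\tfrac{5m}8<\|\zeta-\xi\|.
\]
Thus neither $h(\varphi,x)$ nor $h(\psi,x)$ is within distance $2$ of $m\mathcal A_2$. Elsewhere the free points of $\varphi$ and $\psi$ are the same, so $h(\varphi,x)=h(\psi,x)$.
\end{dem}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Sketch of the proof}

A loop added on a branch need not capture that branch: \textbf{(WLA)} only says that it captures some large Backward set. So we do not follow one branch. We count all the places in a box where the Backward set is large; call them heavy.

By inserting loops, the mean number of heavy places is at most a constant times the mean number of loops with a large cluster. Each such loop is fed by its own branch, which passes through about $R$ heavy places within distance $R$. We thus gain a factor $R$, at the price of enlarging the box and lowering the threshold for being heavy. After $d+1$ rounds, the gain exceeds the volume of the box. The number of rounds is fixed, which is why the growth of $T$ plays no role.

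All insertions take place inside the box, so they do not affect the event that a branch coming from the origin enters it. We obtain that such a branch, given that it enters the box, is unlikely to reach a regular centre (Proposition \ref{local}). This gives a stretched exponential bound for Forward sets (Proposition \ref{forward}), which a renormalization turns into the theorem.

\subsection{Construction of good cells}

We first record a standard Peierls estimate. Let the sites of $\Z^d$ be randomly open or closed. The field is called $D$-dependent if the states of sites at mutual distances larger than $D$ are independent. Let $\gamma=\gamma(d)$ be such that at most $\gamma^\ell$ connected sets of $\ell$ sites contain a given site.

\begin{lem}\label{peierls}
For each $D$ there is $p_D>0$ with the following property. In a $D$-dependent field where each site is closed with probability at most $p_D$, the probability that a given site belongs to a finite connected set of at least $n$ sites, at least half of which are closed, is at most $e^{-n}$.
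\end{lem}

\begin{dem}
Let $\beta^{-1}=2(2D+1)^d$. Among $\ell/2$ sites or more, at least $\beta\ell$ are at mutual distances larger than $D$. So the probability is at most $\sum_{\ell\ge n}(2\gamma p_D^{\beta})^\ell$. Choose $2\gamma p_D^\beta=1/(2e)$.
\end{dem}

We also use the following fact repeatedly. A connected set which meets $B(w,r)$ and the complement of $B(w,r+R)$ contains a connected set of $R$ sites in $B(w,r+R)\setminus B(w,r)$.

Let $m$ be large and $M=(2\alpha+3)m$. We identify $z\in\Z^d$ with the \emph{cell} $\Lambda_z=Mz+[0,M)^d$, and $A\subset\Z^d$ with $\Lambda_A=\bigcup_{z\in A}\Lambda_z$. Thus we speak of points lying in $A$, and of configurations which coincide on $A$. The cell $z$ is \emph{shielded} for $\varphi$ if $\tau_{-mv}\varphi\in\mathscr E_m$ for all $v\in\Z^d$ with $mv\in\Lambda_z$. This depends only on the points in $B(z,1)$, and its probability tends to $1$ as $m\to\infty$.

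\begin{lem}\label{shield}
\begin{itemize}
\item[(a)] If all cells of $\partial A$ are shielded for $\varphi\in\C'$, and $\psi\in\C'$ coincides with $\varphi$ on $A\cup\partial A$, then $h(\varphi,x)=h(\psi,x)$ for all $x\in\varphi$ lying in $A$.
\item[(b)] Almost surely, if $A$ is finite or cofinite and all cells of $\partial A$ are shielded, then no edge goes from $A$ to the complement of $A\cup\partial A$.
\end{itemize}
\end{lem}

\begin{dem}
Let $A'=\Z^d\setminus(A\cup\partial A)$. In the supremum norm, $\Lambda_A$ and $\Lambda_{A'}$ are at distance at least $(2\alpha+3)m$. Put
\[
A_1=\{v\in\Z^d:\ \mathrm{dist}(mv,\Lambda_A)\le(\alpha+1)m\},\qquad V=\partial A_1,\qquad A_2=\Z^d\setminus(A_1\cup V).
\]
Then $\partial A_2\subset V$. For $v\in V$ we have $(\alpha+1)m<\mathrm{dist}(mv,\Lambda_A)\le(\alpha+2)m$. Hence $mv$ lies in a cell of $\partial A$, at distance more than $\alpha m$ from $\Lambda_A$ and from $\Lambda_{A'}$. It follows that $\Lambda_A\subset m\mathcal A_1$ and $\Lambda_{A'}\subset m\mathcal A_2$, and \textbf{(SA)} gives (a).

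For (b), let $\psi$ be obtained from $\X$ by resampling independently the points in $A'$. Almost surely $\psi\in\C'$, and $\psi$ and $\X$ have no common point in $A'$. By (a), $h(\X,x)\in\X\cap\psi$ for $x$ in $A$. There are countably many sets $A$ to consider.
\end{dem}

From now on we discard null sets of configurations and of tuples, as (\ref{mecke}) allows. A quantity is \emph{determined by} $A$ if, outside a null set, it takes the same value on any two configurations which coincide on $A$. By Fubini's theorem it then has an $\mathscr S_{\Lambda_A}$-measurable version, and we use that version.

Let $k$ be given by \textbf{(WLA)} and put $\rho=3k+4$. The cell $z$ is \emph{protected} if all cells of $B(z,3k+3)$ are shielded. Let $\Sigma_z$ be the set of $k$-tuples of marked points lying in $B(z,3k)$. In the next lemma, the localization argument is that of \cite[Section 4.3]{CDL}. The finite partition used for (c) is close in spirit to the scenarios of \cite{CDG}.

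\begin{lem}\label{types}
Suppose that $z$ is protected for $\varphi$.
\begin{itemize}
\item[(a)] A tuple which traps a vertex of the cell $z$ belongs to $\Sigma_z$.
\item[(b)] If $\bx\in\Sigma_z$, then $h(\varphi\cup\bx,y)=h(\varphi,y)$ for all $y\in\varphi$ outside $B(z,3k+2)$.
\item[(c)] There is $\delta_z(\varphi)>0$, determined by $B(z,\rho)$, such that for every vertex $x$ of the cell $z$ and every $t$, the set
\[
\{\bx:\ \bx\text{ traps }x,\ \#\Back(x,\varphi\cup\bx)\ge t\}
\]
has $\mu^k$-measure either $0$ or at least $\delta_z(\varphi)$.
\end{itemize}
\end{lem}

\begin{dem}
(a) Among the $k+1$ disjoint shells $B(z,j+2)\setminus B(z,j-1)$, $j=1,4,\dots,3k+1$, one contains no $x_i$. For this $j$, the sphere $S(z,j+1)$ is still shielded for $\varphi\cup\bx$. By Lemma \ref{shield}(b), no edge joins $B(z,j)$ and the complement of $B(z,j+1)$, in either direction. The set $\{x,x_1,\dots,x_k\}$ induces a connected graph and avoids the shell. So it lies in $B(z,j-1)\subset B(z,3k)$.

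(b) Apply Lemma \ref{shield}(a) with $A=\Z^d\setminus B(z,3k+2)$.

(c) Let $\bx\in\Sigma_z$. The sphere $S(z,3k+3)$ is shielded for $\varphi\cup\bx$. By Lemma \ref{shield}, the edges issued from $B(z,3k+2)$ end in $B(z,3k+3)$, and they depend only on $\bx$ and on the points of $\varphi$ in $B(z,3k+3)$. Call \emph{type} of $\bx$ the list of these edges, where $x_i$ is replaced by its label $i$. There are finitely many types. Let $\delta_z(\varphi)$ be the smallest positive measure of the set of tuples having a given type. It is determined by $B(z,\rho)$.

By (b), two tuples of the same type produce graphs which are isomorphic through the map fixing $\varphi$ and preserving labels. With (a), this shows that the set in (c) is a union of types.
\end{dem}

\begin{defin}
The cell $z$ is \textbf{good} if it is protected, $\delta_z\ge\delta$, and $B(z,3k)$ contains at most $K$ points.
\end{defin}

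Goodness is determined by $B(z,\rho)$, and $\rho$ does not depend on $m$. We fix $m$ large, then $\delta$ small and $K$ large, so that a cell fails to be good with probability at most $p_{2\rho}$. Lemma \ref{peierls} then applies, good cells being the open ones. In particular, connected sets of unshielded cells are almost surely finite.

For a cell $a$, let $A_a$ be the connected component of $a$ in the set formed by $a$ and the unshielded cells. It is finite and $\partial A_a$ is shielded. By Lemma \ref{shield}(b), an edge issued from $a$ ends in $A_a\cup\partial A_a$. This proves the following.

\begin{lem}\label{trace}
If an edge goes from the cell $a$ to the cell $b$, there is a lattice path from $a$ to $b$ whose cells, other than $a$ and $b$, are unshielded.
\end{lem}

By concatenation, a finite oriented path of the graph has a \emph{trace}: a finite connected set of cells which contains all the vertices of the path, and in which every shielded cell contains one of these vertices.

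\subsection{From heavy branches to heavy loops, and back}

Put $q=2d+5$ and $\kappa=(2(3k+\rho)+1)^d$, and let $R\ge4(d+1)\kappa$ be an integer. For $z\in\Z^d$, let $\mathbb B=B(z,qR)$ and $n_R=2M^d\#\mathbb B$. For $0\le j\le d+1$, let $\Reg_j(z)$ be the event that:
\begin{itemize}
\item $\mathbb B$ contains at most $n_R+jk$ points;
\item every connected set of $R$ cells in $\mathbb B$ contains at least $R/2-j\kappa$ good cells.
\end{itemize}
Note that $R/2-j\kappa\ge R/4$. Adding a tuple of $\Sigma_y$ changes the goodness of at most $\kappa$ cells, so it sends $\Reg_j(z)$ into $\Reg_{j+1}(z)$.

Let $\mathcal V$ be the union of the Forward sets of the vertices of the cell $0$. We define the events
\begin{align*}
\Hit(z)&=\{\text{some vertex of $\mathcal V$ lies in }\mathbb B\},\\
\Heavy_t(z)&=\{\text{some $x\in\mathcal V$ with $\#\Back(x,\X)\ge t$ lies in a good cell of }B(z,2R)\}.
\end{align*}

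\begin{prop}\label{local}
There is a constant $C_0$ such that, for each $R$ as above, there is $t_0$ for which
\[
\PP\big(\Reg_0(z)\cap\Heavy_{t_0}(z)\big)\le\frac{C_0}{R}\,\PP\big(\Hit(z)\big)\qquad\text{whenever }|z|>qR .
\]
\end{prop}

\begin{dem}
We drop $z$ from the notation. Let $n'_R=n_R+(d+1)k$. Define thresholds by $t_{d+1}=1$ and, for $j=d,\dots,0$,
\[
t'_j=n'_R(t_{j+1}+1),\qquad t_j=T(t'_j).
\]
Let $r_j=(2j+2)R$. Let $Z_j$ be the number of good cells of $B(z,r_j)$ which contain a vertex $x$ with $\#\Back(x,\X)\ge t_j$. Here $x$ is any vertex, not necessarily in $\mathcal V$. Put
\[
F_j=\E\big[Z_j\1_{\Hit\cap\Reg_j}\big].
\]
We will show that, for a constant $C_2$ independent of $R$ and $z$,
\begin{equation}\label{key}
F_j\le\frac{C_2}{R}F_{j+1}\qquad(0\le j\le d).
\end{equation}
The proposition follows, since $\Heavy_{t_0}\subset\Hit\cap\{Z_0\ge1\}$ and $Z_{d+1}\le\#\mathbb B$ give
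\[
\PP(\Reg_0\cap\Heavy_{t_0})\le F_0\le(C_2/R)^{d+1}\big((2q+1)R\big)^d\,\PP(\Hit).
\]

\emph{Step 1: inserting a loop.} For $y\in B(z,r_j)$, let $G_y$ be the event that $y$ is counted in $Z_j$. Let $\Loop_y$ be the event that some cluster with at least $t'_j$ vertices has a loop contained in $B(y,3k)$.

Suppose that $G_y\cap\Hit\cap\Reg_j$ occurs, and pick $x$ in the cell $y$ with $\#\Back(x,\X)\ge t_j$. By \textbf{(WLA)} and Lemma \ref{types}, the tuples $\bx\in\Sigma_y$ which trap $x$ with $\#\Back(x,\X\cup\bx)\ge t'_j$ have measure at least $\delta$. For such a tuple, $\X\cup\bx$ belongs to $\Loop_y\cap\Reg_{j+1}$ and has at most $K+k$ points in $B(y,3k)$. It also belongs to $\Hit$. Indeed, $0\notin\mathbb B$ and $B(y,3k+2)\subset\mathbb B$, so by Lemma \ref{types}(b) a branch issued from the cell $0$ is unchanged up to and including its first vertex in $\mathbb B$. Hence (\ref{mecke}) yields
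\[
\delta\,\PP(G_y\cap\Hit\cap\Reg_j)\le(K+k)^k\,\PP(\Loop_y\cap\Hit\cap\Reg_{j+1}).
\]
Let $\nu_j$ be the number of clusters with at least $t'_j$ vertices and a loop contained in $B(z,r_j+3k)$. Each of them accounts for at most $(6k+1)^d$ of the events $\Loop_y$. Summing over $y$,
\begin{equation}\label{step1}
F_j\le\delta^{-1}(K+k)^k(6k+1)^d\,\E\big[\nu_j\1_{\Hit\cap\Reg_{j+1}}\big].
\end{equation}

\emph{Step 2: finding a heavy branch for each loop.} Suppose that $\Reg_{j+1}$ occurs. Let $\mathcal K$ be a cluster counted in $\nu_j$, and $w$ a cell containing a vertex of its loop. Then $B(w,R)\subset B(z,r_{j+1})$ and $B(w,2R)\subset\mathbb B$.

No edge goes from outside $B(w,2R)$ into $B(w,R)$. Otherwise Lemma \ref{trace} would give a connected set of $R$ unshielded cells in $\mathbb B$. So each vertex of $\mathcal K$ outside $B(w,R)$ belongs to the Backward set of a vertex of $\mathcal K$ lying in $B(w,2R)\setminus B(w,R)$. There are at most $n'_R$ vertices in $B(w,2R)$, while $\#\mathcal K\ge n'_R(t_{j+1}+1)$. Therefore some $x\in\mathcal K$ outside $B(w,R)$ satisfies $\#\Back(x,\X)\ge t_{j+1}$.

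All vertices of the oriented path from $x$ to the cell $w$ have Backward sets of size at least $t_{j+1}$. Its trace contains a connected set of $R$ cells in $B(w,R)$. At least $R/4$ of these cells are good, and each good one contains a vertex of the path. Thus $\mathcal K$ has at least $R/4$ vertices in cells counted in $Z_{j+1}$. Clusters are disjoint and a good cell has at most $K$ vertices, so
\[
\nu_jR/4\le KZ_{j+1}\qquad\text{on }\Reg_{j+1}.
\]
Together with (\ref{step1}), this proves (\ref{key}).
\end{dem}

\subsection{Forward sets are short}

\begin{prop}\label{forward}
There are $c,C>0$ such that $\PP(\mathcal V\text{ is not contained in }B(0,L))\le Ce^{-c\sqrt L}$ for all $L\ge1$.
\end{prop}

\begin{dem}
Call $u\in\Z^d$ \emph{regular} if $\Reg_0(Ru)$ occurs. This event is determined by $B(Ru,(q+1)R)$, so the field of regular sites is $(2q+2)$-dependent. Its probability tends to $1$ as $R\to\infty$, by the law of large numbers and Lemma \ref{peierls}. We fix $R$ so large that
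\[
\PP(u\text{ is not regular})\le p_{2q+2}\quad\text{and}\quad C_0(2q+1)^d/R\le1/4,
\]
and we take $t_0$ from Proposition \ref{local}.

Consider the set formed by the cell $0$, the cells containing a vertex of $\mathcal V$, and the unshielded cells. Let $\Gamma$ be the connected component of $0$ in this set. By Lemma \ref{trace}, all vertices of $\mathcal V$ lie in $\Gamma$. Let $\mathcal U$ be the set of $u$ such that $\Gamma$ meets the block $Ru+\{0,\dots,R-1\}^d$. It is connected and contains $0$.

For an integer $s\ge\max(q,2t_0)$ and $0\le i\le2s$, put
\[
W_i=\{u\in\Z^d:\ 4s^2-is\le|u|\le4s^2+is\},\qquad b_i=\E\,\#(\mathcal U\cap W_i),\qquad \omega=\#W_{2s}.
\]
Let $\Omega_s$ be the event that both of the following hold:
\begin{itemize}
\item in every finite connected set of at least $s$ cells containing $0$, more than half of the cells are good;
\item in every finite connected set of at least $s$ sites meeting $W_{2s}$, more than half of the sites are regular.
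\end{itemize}
By Lemma \ref{peierls}, $\PP(\Omega_s^c)\le(1+\omega)e^{-s}$.

Suppose that $\Omega_s$ occurs and let $i\le2s-2$. Since $\mathcal U$ is connected and $0\notin W_{i+1}$, each component of $\mathcal U\cap W_{i+1}$ which meets $W_i$ has at least $s$ sites. Hence
\[
\#(\mathcal U\cap W_i)\le2\,\#\{u\in\mathcal U\cap W_{i+1}:\ u\text{ is regular}\}.
\]
Let $u$ be counted on the right. The set $\Gamma$ meets $B(Ru,R)$ and contains $0$, so it contains a connected set of $R$ cells in $B(Ru,2R)$. One of these cells is good, and therefore contains a vertex $x\in\mathcal V$. The trace of an oriented path from the cell $0$ to $x$ has at least $s$ cells. More than $s/2$ of them are good, so $\#\Back(x,\X)\ge s/2\ge t_0$. Thus $\Reg_0(Ru)\cap\Heavy_{t_0}(Ru)$ occurs.

On the other hand, $\Hit(Ru)$ implies that $\mathcal U$ meets $B(u,q)$, and $B(u,q)\subset W_{i+2}$ for $u\in W_{i+1}$. By Proposition \ref{local},
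\[
b_i\le\frac{2C_0}R\sum_{u\in W_{i+1}}\PP(\Hit(Ru))+\omega\,\PP(\Omega_s^c)\le\frac12\,b_{i+2}+\omega(1+\omega)e^{-s}.
\]
Iterating $s$ times gives $b_0\le2^{-s}\omega+2\omega(1+\omega)e^{-s}$, where $\omega\le Cs^{2d}$. If $\mathcal V$ is not contained in $B(0,5Rs^2)$, then $\mathcal U$ meets $W_0$, and this has probability at most $b_0$. It remains to take $s=\lfloor\sqrt{L/(5R)}\rfloor$ for $L$ large.
\end{dem}

\subsection{From Forward sets to clusters}

\begin{defin}
Let $L\ge1$ be an integer. The cell $z$ is \textbf{$L$-calm} if:
\begin{itemize}
\item[(C1)] $B(z,8L)$ contains no connected set of $L$ unshielded cells;
\item[(C2)] for every cell $y\in B(z,5L)$, the Forward set of each vertex of $y$ lies in $B(y,L)$.
\end{itemize}
\end{defin}

\begin{lem}\label{calm}
\begin{itemize}
\item[(a)] $\PP(z\text{ is not $L$-calm})\le Ce^{-c\sqrt L}$.
\item[(b)] If $z$ is $L$-calm for $\varphi$, and $\psi$ coincides with $\varphi$ on $B(z,8L+1)$, then $z$ is $L$-calm for $\psi$, and the vertices of $B(z,5L)$ have the same forward branches in both graphs.
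\item[(c)] If $z$ is $L$-calm, every cluster with a vertex in $B(z,2L)$ lies in $B(z,4L)$.
\end{itemize}
\end{lem}

\begin{dem}
(a) Use Lemma \ref{peierls}, Proposition \ref{forward}, stationarity and a union bound.

(b) Condition (C1) depends only on the points in $B(z,8L+1)$. It implies $A_a\cup\partial A_a\subset B(a,L)$ for all $a\in B(z,6L)$. By Lemma \ref{shield}(a), the edges issued from $B(z,6L)$ are the same for $\varphi$ and $\psi$. The branches in (C2) use only these edges.

(c) By (C2), the cluster has a loop in $B(z,3L)$. If it had a vertex outside $B(z,4L)$, it would have an edge from some vertex $x$ outside $B(z,4L)$ into $B(z,4L)$. By (C1) and Lemma \ref{trace}, $x$ lies in $B(z,5L)$. By (C2), its Forward set misses $B(z,3L)$. This is impossible, since it contains the loop.
\end{dem}

\subsection{Proof of Theorem \ref{main}: conclusion}

Declare $u\in\Z^d$ open if the cell $Lu$ is $L$-calm. By Lemma \ref{calm}(b) this field is $18$-dependent. By Lemma \ref{calm}(a) we can fix $L$ so that a site is closed with probability at most $p_{18}$. Blocks are now the sets $Lu+\{0,\dots,L-1\}^d$.

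Let $\mathcal K$ be a cluster with a vertex in the cell $0$, and suppose that it is not contained in $B(0,8L)$. Let $\mathcal K^+$ be the union of the lattice paths given by Lemma \ref{trace} for the edges of $\mathcal K$. It is connected and contains all the vertices of $\mathcal K$. We claim that every block meeting $\mathcal K^+$ is closed.

Indeed, let $y\in\mathcal K^+$ belong to the block of an open site $u$. The cells of $\mathcal K^+$ without a vertex of $\mathcal K$ are unshielded, so by (C1) there is a vertex of $\mathcal K$ in $B(y,L)\subset B(Lu,2L)$. By Lemma \ref{calm}(c), $\mathcal K$ lies in $B(Lu,4L)$. As it has a vertex in the cell $0$, it lies in $B(0,8L)$, a contradiction.

Let $n\ge17^d$, so that $B(0,8L)$ is covered by at most $n$ blocks. By the claim and Lemma \ref{peierls}, with probability at least $1-e^{-n}$, each cluster meeting the cell $0$ is covered by a connected family of $n$ blocks containing the block $0$. Its diameter is then at most $\sqrt d\,LMn$.

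There are at most $\gamma^n$ such families. The number of points in each is Poisson with mean $vn$, where $v=(LM)^d$. So it is at least $an$ with probability at most $e^{(e-1)vn-an}$. Choose $a>\sqrt d\,LM$ with $a\ge(e-1)v+\log\gamma+1$. Calling a cluster \emph{large} if its cardinality or its diameter is at least $an$, we obtain
\[
\PP(\text{some large cluster meets the cell }0)\le2e^{-n}.
\]
Finally, by the Mecke formula, stationarity and the Cauchy--Schwarz inequality,
\[
M^d\,\PP\big(\Cl(\Theta,\X_\Theta)\text{ is large}\big)=\E\sum_{x\in\X_{\Lambda_0}}\1_{\{\Cl(x,\X)\text{ is large}\}}\le\|N_{\Lambda_0}(\X)\|_2\,(2e^{-n})^{1/2}.
\]
This proves Theorem \ref{main}.\hfill$\square$

\section{Proof of Theorem \ref{models}}\label{sec:models}

Section 5 of \cite{CDL} proves that both models satisfy \textbf{(SA)} and \textbf{(LA)}, with $k=3$ for the line-segment model and $k=1$ for the navigation model. The upper bounds thus follow from Theorem \ref{main}.

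For the lower bounds, we prescribe marked points $a_0=(0,0),a_1,\dots,a_n$ with germs at mutual distances at least $1$. For a small $\eta>0$, consider the following event. The mark of $x_0=\Theta$ is at most $\eta$. For $1\le i\le n$, there is exactly one point $x_i\in\X$ whose germ and mark are within $\eta$ of those of $a_i$. No other point of $\X$ lies within distance $8$ of any $a_i$. This event has probability at least $e^{-Cn}$, with $C$ depending only on $\eta$.

In each model we choose the $a_i$, and $\eta$ independent of $n$, so that this event forces $x_0\to x_1\to\dots\to x_n$, with $x_n$ at distance at least $n-1$ from $x_0$. Both lower bounds follow.

\subsection{Line-segment model}

Let $a_{2i}$ have germ $(2i,2i)$ and direction East, and let $a_{2i+1}$ have germ $(2i+3,2i-1)$ and direction North. Let these segments grow freely until time $7/2$. Non-consecutive segments stay at a distance bounded away from zero. The segments of $a_j$ and $a_{j+1}$ cross at a right angle, at a point which $a_{j+1}$ reaches at time $1$ and $a_j$ at time $3$.

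For $\eta$ small, the segments of the $x_j$ have the same crossings, in the same order. No other segment can meet them before time $7/2$. Hence $x_j$ is stopped by $x_{j+1}$ for all $j<n$.

\subsection{Navigation model}

Let $a_i$ have germ $(i,0)$ and direction East. For $\eta$ small and $i<n$, the cone of $x_i$ contains $x_{i+1}$ and no $x_j$ with $j<i$. All remaining points are farther from $x_i$ than $x_{i+1}$ is. Hence $x_i\to x_{i+1}$.\hfill$\square$

\section{Proof of Theorem \ref{clt}}\label{sec:clt}

For $z\in\Z^d$, let $N(z)$ be the number of points in $z+[0,1)^d$, and $Y_z\le N(z)$ the number of clusters located in this cube. Then $\mathcal N_n=\sum_{z\in[0,n)^d}Y_z$. By Theorem \ref{main} loops exist, so $\theta=\E Y_0$ is positive. Both steps below are classical once $Y_0$ has been localized.

\subsection{Normal approximation}

For an integer $r\ge0$, let $L$ be the largest positive integer with $\Lambda_{B(0,8L+1)}\subset[-r,r]^d$, and let $\mathcal G_r$ be the event that the cell $0$ is $L$-calm. If there is no such $L$, let $\mathcal G_r=\emptyset$. By Lemma \ref{calm}, on $\mathcal G_r$ a change of the configuration outside $[-r,r]^d$ affects neither $\mathcal G_r$ nor $Y_0$. Moreover,
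\[
\varepsilon_r:=\|N(0)\1_{\mathcal G_r^c}\|_2\le Ce^{-c\sqrt r}.
\]
Let $Y_z^r$ be the translate by $z$ of $Y_0\1_{\mathcal G_r}$, and let $\mathcal N_n^r=\sum_{z\in[0,n)^d}Y^r_z$. The variable $Y^r_z$ depends only on the points in $z+[-r,r]^d$, and $\|Y_z-Y_z^r\|_2\le\varepsilon_r$. The covariances of the field $Y^{r+1}-Y^r$ vanish beyond distance $2r+2$. Hence
\[
\sup_n\big(n^{-d}\Var(\mathcal N_n-\mathcal N_n^r)\big)^{1/2}\le\sum_{j\ge r}(4j+5)^{d/2}(\varepsilon_j+\varepsilon_{j+1})\xrightarrow[r\to\infty]{}0 .
\]
For fixed $r$, the field $Y^r$ is stationary, square integrable and finitely dependent. So $n^{-d}\Var\,\mathcal N_n^r$ converges to some $\sigma_r^2$, and $n^{-d/2}(\mathcal N_n^r-\E\,\mathcal N_n^r)$ converges in law to a centred Gaussian variable with that variance \cite{Rosen}. By the last display, $\sigma_r^2$ has a finite limit $\sigma^2$, and both convergences pass to $\mathcal N_n$.

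\subsection{Positivity of the variance}

Let $\Lambda\subset[0,n)^d$ be an integer translate of $[0,\ell)^d$, with $\ell$ an integer. The law of $\X$ given $\{\X_\Lambda=\emptyset\}$ is that of $\X_{\Lambda^c}$. If $z\in\Lambda$, then $Y_z(\X_{\Lambda^c})=0$. If $z$ is at distance $r+1$ from $\Lambda\cap\Z^d$, then $z+[-r,r]^d$ misses $\Lambda$, so $\E|Y_z(\X)-Y_z(\X_{\Lambda^c})|\le\varepsilon_r$. Therefore
\[
\E\,\mathcal N_n-\E[\mathcal N_n\mid\X_\Lambda=\emptyset]\ge\theta\ell^d-\sum_{r\ge0}2d(\ell+2r+2)^{d-1}\varepsilon_r\ge\theta\ell^d-C\ell^{d-1}.
\]
Fix $\ell$ so that the right-hand side is at least $1$. Then $\Var\,\E[\mathcal N_n\mid\X_\Lambda]\ge\PP(\X_\Lambda=\emptyset)=e^{-\ell^d}$.

The window contains $\lfloor n/\ell\rfloor^d$ disjoint cubes of this kind, on which the restrictions of $\X$ are independent. Bessel's inequality gives $\Var\,\mathcal N_n\ge\lfloor n/\ell\rfloor^de^{-\ell^d}$. Thus $\sigma^2\ge\ell^{-d}e^{-\ell^d}>0$.\hfill$\square$

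\end{document}
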